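# Betti realization of arbitrary rigid analytic spaces in residue characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a non-archimedean field whose residue field is embedded in $\mathbf C$. We attach a homotopy type with monodromy to every rigid analytic space over $K$. For smooth spaces over a discretely valued field, this is the Betti realization of Achinger and Talpo; we remove both hypotheses. The realization satisfies descent for all quasi-compact surjections, has the expected finiteness properties, and recovers the geometric étale homotopy type. The main tool is an o-minimal structure on the field of real Hahn series. We also show that the Kato–Nakayama space of a good formal model depends, up to homeomorphism, only on the generic fiber. These results answer both questions left open by Achinger and Talpo.

## 1. Introduction

A holomorphic family over a punctured disc has a nearby fiber and a monodromy. A family defined only by formal power series is a rigid analytic space over $\mathbf C(\!(t)\!)$, and it has no fibers to look at. Achinger and Talpo [AT, Theorem 1.2] nevertheless attached a space over the circle to every *smooth* rigid space over a *discretely valued* field with residue field inside $\mathbf C$. Their functor $\Psi_{\rm rig}$ is built from Kato–Nakayama spaces of normal crossings models. They asked two questions about it [AT, §5.7]. Does it satisfy descent for proper hypercoverings, and hence extend to singular spaces? Is it well defined up to homeomorphism?

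We answer both questions affirmatively. For the first, we prove a stronger form of descent, and we allow arbitrary valuations of rank one, such as that of the Novikov field.

### 1.1. Motivating example

Let $R=\mathbf R(\!(t^{\mathbf R})\!)$ be the field of real Hahn series, ordered so that $t$ is a positive infinitesimal. It is real closed, and $C=R(i)=\mathbf C(\!(t^{\mathbf R})\!)$ contains $K=\mathbf C(\!(t)\!)$. Besides its valuation, $C$ carries a modulus with values in $R$.

Let $W\subseteq\mathbf A^n\setminus 0$ be the punctured cone over a complex projective variety, possibly singular, and let $X=W_K^{\rm an}/t^{\mathbf Z}$. The Tate curve and the Hopf surface are special cases. The set $X(C)$ is obtained by gluing the two ends of the shell
$$\{y\in W(C): t\le\|y\|\le1\}.$$
This shell is a closed and bounded semialgebraic set over $R$. Triangulating the result gives the product of a circle with the link of the cone, as one expects from the complex quotients $W(\mathbf C)/q^{\mathbf Z}$. No formal model and no resolution was needed.

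In general there are two obstacles. First, the rigid unit disc $\mathcal O_C$ is not semialgebraic. It is, however, the union of the discs $\{|y|\le N\}$ for $N\in\mathbf N$. Second, rigid analytic functions such as $\sum n!\,t^ny^n$ are not semialgebraic. On each of these discs, however, they are definable in an o-minimal structure. We shall see that this suffices to give $X(C)$ a homotopy type with good descent properties.

### 1.2. The construction for rigid spaces

Let $K$ be complete for a nontrivial valuation $v\colon K^\times\to\mathbf R$, and fix an embedding $\iota\colon k\hookrightarrow\mathbf C$ of its residue field. A *phase* is a homomorphism $\alpha\colon K^\times\to\mathbf S^1$ with $\alpha(u)=\iota(\bar u)/|\iota(\bar u)|$ for all $u\in\mathcal O_K^\times$. The phases form a torsor $T_K$ under the compact group $\operatorname{Hom}(v(K^\times),\mathbf S^1)$. If $v$ is discrete, $T_K$ is the circle used in [AT].

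By an *embedding* $\sigma\colon K\to C$ we mean one that preserves $v$ and induces $\iota$. Its phase is the argument of the leading coefficient. Every phase arises in this way (Lemma 3.1).

Call a family $\{Y_i\to X\}$ of rigid spaces an *arc-covering* if every affinoid open $U\subseteq X$ is the union of the images of finitely many affinoid opens of the $Y_i\times_XU$. Here points are classical points. Admissible coverings, étale coverings and quasi-compact surjections, in particular proper surjections, are arc-coverings.

**Theorem 1.1.** *There is a functor $\Psi$, depending only on $\iota$, from all rigid analytic spaces over $K$ to the $\infty$-category of spaces over $T_K$, with the following properties. We write $\Psi(X)_\alpha$ for the homotopy fiber over $\alpha\in T_K$.*

1. *(Finiteness) If $X=Y\setminus Z$, with $Y$ quasi-compact and quasi-separated and $Z$ a closed analytic subset, then every $\Psi(X)_\alpha$ has the homotopy type of a finite CW complex.*

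2. *(Sheaf property) For every arc-hypercovering $Y_\bullet\to X$, the map $\operatorname{hocolim}\Psi(Y_\bullet)\to\Psi(X)$ is an equivalence.*

3. *(Good and semistable reduction) Let $\mathfrak X$ be a formal model of $X$ which is strictly semistable or, for discrete $v$, regular with reduced special fiber a simple normal crossings divisor. Then $\Psi(X)$ is the Kato–Nakayama space $\mathfrak X_{0,\log}$. If $\mathfrak X$ is smooth, this is $\mathfrak X_0(\mathbf C)\times T_K$.*

4. *(Points over the Hahn field) For every embedding $\sigma$ with phase $\alpha$, the space $\Psi(X)_\alpha$ is naturally the definable homotopy type $\Pi(X_\sigma)$ of the set of $C$-points of $X$ (§3). In particular, $\Psi(X\times Y)\simeq\Psi(X)\times_{T_K}\Psi(Y)$.*

5. *(Étale comparison) If $X$ is quasi-separated and $\sigma$ has phase $\alpha$, the profinite completion of $\Psi(X)_\alpha$ is naturally the profinite étale homotopy type of $X\widehat\otimes_\sigma C$.*

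6. *(Discrete valuations) If $v$ is discrete, $\Psi$ is the unique extension of $\Psi_{\rm rig}$ satisfying descent for admissible coverings and proper surjections. For every scheme $S$ locally of finite type over $K$, the space $\Psi(S^{\rm an})$ is the realization of $S$ from [AT, Theorem 1.1].*

Among quasi-compact maps, (2) is optimal, since descent after every base change forces surjectivity.

### 1.3. The homeomorphism type

Suppose $v$ is discrete. Following [AT], a *good formal model* is a pair $(\mathfrak Y,\mathfrak D)$, where $\mathfrak Y$ is a separated, flat, regular formal scheme of finite type over $\mathcal O_K$, and $\mathfrak D$ is a simple normal crossings divisor containing the reduced special fiber. Properness is not required. If two good formal models have the same generic fiber as pairs, [AT, §5.5] provides a canonical homotopy equivalence between their Kato–Nakayama spaces.

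**Theorem 1.2.** *This equivalence is represented by a homeomorphism*
$$(\mathfrak Y_1,\mathfrak D_1)_{0,\log}\cong(\mathfrak Y_2,\mathfrak D_2)_{0,\log}$$
*over $\mathbf S^1$.*

For singular proper spaces we obtain a piecewise linear homeomorphism type once $\sigma$ is fixed (Proposition 6.2). We do not prove that this type is independent of $\sigma$.

### 1.4. Comparison with other work

The closest work is [AT]. Its descent question is recorded as open in [JKLT]. Over discretely valued fields, Berkovich [Be2] defined integral cohomology groups, also for singular spaces, and stable realizations are available through Ayoub's rigid motives [Ay]. These do not determine the unstable homotopy type. Descent along quasi-compact surjections is known for étale cohomology [Ha], and we borrow the word "arc" from [BM]. For proper convergent families, the Kato–Nakayama fiber is homeomorphic to the nearby fiber by Nakayama and Ogus [NO].

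The o-minimal structure we use is due to Cluckers and Lipshitz [CL1], building on Lipshitz and Robinson [LR]. Complex geometry over $R(i)$ was developed by Peterzil and Starchenko [PS]. Our site of definable compacta imitates the condensed sets of Clausen and Scholze. The use of Kummer coverings in §5 follows [KN] and [AT, §4.3].

### 1.5. Outline of the paper

Section 2 proves descent for definable sets. Section 3 constructs $\Pi(X_\sigma)$ and proves descent and finiteness. Section 4 compares it with Kato–Nakayama spaces, which removes the choice of $\sigma$ and supplies the monodromy. Section 5 treats the étale homotopy type, and Section 6 treats homeomorphisms.

**Notations.** Colimits of spaces are homotopy colimits, and topological spaces are regarded as homotopy types through their singular complexes. Valuations are written additively, so $|\cdot|$ always denotes a modulus. We use embedded resolution of singularities for spectra of affinoid algebras, which are excellent of characteristic zero [Te1].

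## 2. Definable homotopy theory

### 2.1. Generalities on cosheaves

A functor $G$ from a site to spaces is a *cosheaf* if it satisfies Čech descent. It extends by colimits to presheaves of spaces. It is a *hypercosheaf* if this extension inverts local weak equivalences, or equivalently if $G$ satisfies descent for hypercoverings. A *basis* of the site is a full subcategory $\mathcal B$ such that every object has a covering by objects of $\mathcal B$.

**Lemma 2.1.** *Every cosheaf of spaces $G$ is a hypercosheaf. If $\mathcal B$ is a basis, then $G(X)\simeq\operatorname{colim}_{U\in\mathcal B/X}G(U)$.*

*Proof.* For a truncated space $T$, the sheaf $\operatorname{Map}(G(-),T)$ is truncated, hence hypercomplete [HTT, 6.5.2.9]. Maps to truncated spaces detect equivalences of spaces, which proves the first claim. The map of presheaves $\operatorname{colim}_{U\in\mathcal B/X}h_U\to h_X$ is an equivalence on objects of $\mathcal B$. It is therefore a local weak equivalence, which proves the second claim. ∎

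The same holds for cosheaves of spaces over a fixed space. The singular complex is a cosheaf on the open sets of any topological space [DI].

### 2.2. Review of o-minimal geometry

For $c\in C$ let $|c|=(c\bar c)^{1/2}\in R$, and for $y\in C^n$ let $\|y\|=\max|y_i|$. The valuation ring $\mathcal O_C$ consists of those $c$ for which $|c|$ is bounded by an integer. Write $\operatorname{st}\colon\mathcal O_C\to\mathbf C$ for the residue map, and $\arg c=\operatorname{st}(c/|c|)$ for $c\neq0$.

**Theorem 2.2** ([CL1, Theorem 3.4.3 and Example 3.3(6)]). *The ordered field $R$ remains o-minimal after adding all functions on $[-1,1]^n$ given by series $\sum_{g\in I}t^gf_g$, with $I\subseteq\mathbf R$ well ordered and the $f_g$ real polynomials.*

"Definable" will refer to this structure, with parameters. Let $f\in C\langle x_1,\dots,x_n\rangle$. The valuations of its coefficients tend to infinity, so $f=\sum_{g\in I} t^gf_g$ with $I$ well ordered and $f_g\in\mathbf C[x]$. Rescaling and taking real and imaginary parts shows that $f$ is definable on $\{\|y\|\le N\}$ for each $N\in\mathbf N$. It is also continuous, because the order and the valuation define the same topology.

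A *compactum* is a closed and bounded definable subset of some $R^n$. We use definable choice, cell decomposition and triangulation [vdD], including triangulation of a continuous definable function on a compactum [Co, Theorem 4.5]. Continuous definable images of compacta are compacta. Continuous definable bijections between compacta are homeomorphisms.

Let $\Pi(P)$ be the Kan complex of continuous definable maps from the standard simplices over $R$ to $P$. For a finite simplicial complex $L$, the map $L\to\Pi(|L|_R)$ is a weak equivalence [DK], [BO]. By simultaneous triangulation, $\Pi$ therefore takes a union of two compacta to a homotopy pushout.

**Lemma 2.3** (cf. [Ma]). *If $P\subseteq\mathcal O_C^n$ is definable, then $\|\cdot\|$ is bounded on $P$ by an integer, and $\operatorname{st}(P)\subseteq\mathbf C^n$ is compact.*

*Proof.* Assume $P\neq\emptyset$. The supremum $s$ of the norm on $P$ exists in $R$. Some point of $P$ has norm greater than $s-1$, so $s\in\mathcal O_C$. If $z$ lies in the closure of $\operatorname{st}(P)$, then $\operatorname{dist}(z,P)\in R$ is infinitesimal. A point of $P$ at distance less than $\operatorname{dist}(z,P)+t$ from $z$ has standard part $z$. ∎

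### 2.3. Descent for compacta

Let $\mathbf{Def}$ be the site of compacta and continuous definable maps, whose coverings are the finite jointly surjective families. Representable presheaves are sheaves: the graph of a descended map is a compactum projecting bijectively to its source.

**Proposition 2.4.** *The functor $\Pi$ is a hypercosheaf on $\mathbf{Def}$.*

*Proof.* Call a square $(Z',P',Z,P)$ a *blowup square* if $f\colon P'\to P$ is a map of compacta, $Z\subseteq P$ is closed and definable, $Z'=f^{-1}(Z)$, and $f$ is bijective over $P\setminus Z$. We first show that $\Pi$ takes blowup squares to pushouts.

We may assume $Z\neq\emptyset$. Let $\varphi=\operatorname{dist}(-,Z)$. Triangulating $\varphi$ and $\varphi f$ shows that, for small $\varepsilon\in R_{>0}$, the sets $N=\{\varphi\le\varepsilon\}$ and $N'=f^{-1}(N)$ deformation retract definably onto $Z$ and $Z'$. The map $f$ is a homeomorphism over $\{\varphi\ge\varepsilon\}$. Cutting $P$ and $P'$ along the level $\varepsilon$ gives
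$$\Pi(P)\simeq\Pi(P')\sqcup_{\Pi(N')}\Pi(N)\simeq\Pi(P')\sqcup_{\Pi(Z')}\Pi(Z).$$

Since $\Pi$ preserves finite coproducts, it remains by Lemma 2.1 to treat the Čech nerve $Q_\bullet$ of one surjection $Q\to P$. For a compactum $P_1$ over $P$, put $D(P_1)=\operatorname{colim}\Pi(Q_\bullet\times_PP_1)$. Blowup squares are stable under base change, so $D$ also takes them to pushouts. If $P_1\to P$ lifts to $Q$, the nerve splits and $D(P_1)\simeq\Pi(P_1)$.

For general $P_1$ we argue by induction on dimension. Choose a definable section $s$ of $Q\times_PP_1\to P_1$. It is continuous outside a closed definable set $Z$ of smaller dimension. Let $P'$ be the closure of $s(P_1\setminus Z)$. Then $(Z',P',Z,P_1)$ is a blowup square in which $P'$ and $Z'$ lift to $Q$. The induction hypothesis applies to $Z$, so $D(P_1)\simeq\Pi(P_1)$. ∎

For a sheaf $\mathcal F$ on $\mathbf{Def}$, set $\Pi(\mathcal F)=\operatorname{colim}_{P\to\mathcal F}\Pi(P)$. This extension preserves homotopy colimits of hypersheaves. It preserves finite products, since it does so on compacta. Simplices form a basis of $\mathbf{Def}$ and are contractible, so $\operatorname{Map}(\Pi(-),T)$ is the constant hypersheaf with value $T$. That is,
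$$\operatorname{Map}(\Pi(\mathcal F),T)\simeq\Gamma(\mathcal F,T).\tag{2.1}$$

## 3. Points over the Hahn field

### 3.1. Embeddings and phases

For a finite extension $L/K$, let $T_L$ be the disjoint union of the spaces of phases of $L$, taken over all extensions of $\iota$ to its residue field.

**Lemma 3.1.** *Every $\alpha\in T_K$ is the phase $\arg\circ\,\sigma$ of an embedding $\sigma$. The map $T_L\to T_K$ is a finite covering, and taking phases identifies the extensions of $\sigma$ to $L$ with the fiber over $\alpha$.*

*Proof.* One embedding exists by Kaplansky's theorem; see [Po]. Every character of $v(K^\times)$ extends to a homomorphism $\chi\colon\mathbf R\to\mathbf S^1$. Composing with the automorphisms $\sum c_gt^g\mapsto\sum\chi(g)c_gt^g$ therefore gives all phases.

Since the residue characteristic is zero, $L/K$ is tame and without defect. Dualizing the inclusion of value groups shows that $T_L\to T_K$ is a covering of degree $ef=[L:K]$. It remains to show that an extension of $\sigma$ is determined by its point in $T_L$. On the maximal unramified subextension $L_0$, this is Hensel's lemma. The field $L$ is generated by roots of elements of $L_0$, and two $n$-th roots in $C$ of the same element coincide if they have the same argument. ∎

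### 3.2. Construction of the functor (I): Descent

Fix an embedding $\sigma$. For an affinoid $U=\operatorname{Sp}A$, let $U(C)$ be the set of continuous homomorphisms $A\to C$ extending $\sigma$. Define a sheaf $U_\sigma$ on $\mathbf{Def}$ by
$$U_\sigma(P)=\{\gamma\colon P\to U(C)\ :\ f\circ\gamma\text{ is continuous and definable for all }f\in A\}.$$
If $A=K\langle x_1,\dots,x_n\rangle/I$, the sets $U_N=\{y\in U(C):\|y\|\le N\}$ are compacta. By Lemma 2.3, $U_\sigma$ is the union of the sheaves they represent. In particular, $U\mapsto U_\sigma$ preserves finite limits.

To prove descent we need a second result of Cluckers and Lipshitz. An *analytic structure* on a valued field $F$ is a family of ring homomorphisms from $\mathcal O_K\langle x_1,\dots,x_n\rangle$ to the ring of functions $\mathcal O_F^n\to\mathcal O_F$, for $n\ge0$. These must be compatible with adding variables, send the $x_i$ to the coordinate functions, and send $\mathfrak m_K$ into $\mathfrak m_F$.

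**Theorem 3.2** ([CL2, §1 and Theorem 3.4.2]). *The theory of algebraically closed, nontrivially valued fields with analytic structure eliminates quantifiers after adding existentially definable functions. In particular, every embedding between two such fields is elementary.*

**Proposition 3.3.** *If $f\colon V\to U$ is a surjective map of affinoids, then $V_\sigma\to U_\sigma$ is an epimorphism of sheaves.*

*Proof.* It suffices to find, for each $N$, an integer $N'$ with $U_N\subseteq f(V_{N'})$. Indeed, $U_N\times_{U_\sigma}V_{N'}\to U_N$ is then a surjection of compacta.

Suppose there is no such $N'$. By the compactness theorem, there are an elementary extension $R^*$ of the o-minimal structure $R$ and a point $y\in U_N(R^*)$ outside every $f(V_{N'}(R^*))$.

Let $C^*=R^*(i)$, with valuation ring consisting of the elements whose modulus is bounded by an integer. On each set $\{\|y\|\le n\}$, a strictly convergent series over $\mathcal O_K$ is definable and bounded by an integer. These functions extend to $R^*$ and give an analytic structure on $C^*$. Extending $\sigma$ to $\overline K$, we obtain an embedding $\overline K\to C^*$ of valued fields with analytic structure. It is elementary by Theorem 3.2.

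Present $U$ by finitely many equations $g(x)=0$, and $V$ by finitely many equations $h(x,x')=0$, all with coefficients in $\mathcal O_K$. Surjectivity of $f$ says that $\overline K$ satisfies the sentence
$$\forall x\in\mathcal O^n\ \big(g(x)=0\Rightarrow\exists x'\in\mathcal O^m\ h(x,x')=0\big).$$
Hence so does $C^*$. Thus $y$ has a preimage whose coordinates are bounded by an integer, a contradiction. ∎

Affinoids form a basis of the arc-topology, and on them $U\mapsto U_\sigma$ preserves finite limits and coverings. It therefore extends to the inverse image functor of a morphism of topoi. This defines $X_\sigma$ for every rigid space $X$. Inverse images preserve hypercoverings, so Proposition 2.4 gives the first assertion below.

**Corollary 3.4.** *The functor $X\mapsto\Pi(X_\sigma)$ is a hypercosheaf for the arc-topology. If $X'\to X$ is proper and is an isomorphism outside a closed analytic subset $S$ with preimage $E$, then the functor takes the square $(E,X',S,X)$ to a pushout.*

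*Proof.* For the second assertion, $S\to X$ is a monomorphism, and both
$$S\sqcup X'\to X\qquad\text{and}\qquad X'\sqcup(E\times_SE)\to X'\times_XX'$$
are arc-coverings. The square of arc-sheaves is therefore a pushout along a monomorphism, hence a homotopy pushout. ∎

Note that $X_\sigma$ depends only on $X_{\rm red}$.

### 3.3. Finiteness

**Proposition 3.5.** *If $X=Y\setminus Z$ is as in Theorem 1.1(1), then $\Pi(X_\sigma)$ has the homotopy type of a finite CW complex.*

*Proof.* We use induction on $\dim Y$. By descent for finite admissible coverings, we reduce first to separated $Y$ and then to affinoid $Y$. Resolution, Corollary 3.4 and the induction hypothesis reduce us to smooth $Y$ with $Z$ a simple normal crossings divisor. Covering again, we may assume that $Y=\operatorname{Sp}A$ is étale over a polydisc with coordinates $x_i$, and that $Z$ is defined by $g=x_1\cdots x_s$.

Write $A=K\langle x,x'\rangle/(f_1,\dots,f_m)$ with invertible Jacobian in the variables $x'_1,\dots,x'_m$. A small perturbation of the $f_j$ does not change $A$ as a $K\langle x\rangle$-algebra [Hu, 1.7.1–1.7.2]. We may thus take the $f_j$ to be polynomials. Consider the semialgebraic sets
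$$W=\{y\in C^n:f_1(y)=\dots=f_m(y)=0,\ g(y)\neq0\},\qquad W_N=W\cap\{\|y\|\le N\}.$$
On a compactum in $W$, the function $|g|$ has a positive minimum, so $v(g)$ is bounded above. It follows that $X_\sigma$ is the union, over $N\in\mathbf N$, of the sheaves of continuous definable maps to $W_N$.

By Hardt triviality [vdD, Ch. 9], the function $\|\cdot\|$ on $W$ is trivial over every interval avoiding a certain finite subset of $R$. Choose an integer $N_0$ larger than those elements of this subset which lie in $\mathcal O_C$. For every integer $N\ge N_0$, the set $W_N$ deformation retracts definably onto $W_{N_0}$. Applying Hardt triviality to $|g|$, we see that $W_{N_0}$ deformation retracts onto the compactum $P=W_{N_0}\cap\{|g|\ge\delta\}$ for small $\delta\in R_{>0}$.

Definable homotopies induce homotopies under $\Pi$, because $\Pi$ preserves products. Hence $\Pi(X_\sigma)\simeq\Pi(P)$, and we conclude by triangulating $P$. ∎

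## 4. Log geometry

### 4.1. Small models

**Definition 4.1.** Let $L$ be a non-archimedean field of residue characteristic zero, and let $\mathfrak U=\operatorname{Spf}A_0$ be topologically of finite presentation over $\mathcal O_L$. A *chart* on $\mathfrak U$ is an equation
$$x^a:=x_0^{a_0}\cdots x_r^{a_r}=u\pi,\qquad x_i\in A_0,\quad a_i\ge1,\quad u\in A_0^\times,\quad 0\neq\pi\in\mathfrak m_L,$$
such that $(x_0u^{-1/a_0},x_1,\dots,x_r)$ defines a smooth map from the finite étale cover $\mathfrak U[u^{1/a_0}]$ to $\operatorname{Spf}\mathcal O_L\langle X_0,\dots,X_r\rangle/(X^a-\pi)$.

We call $\mathfrak U$ *small* if it is connected and has a chart with the following two properties. Each subset $D_i=\{x_i=0\}$ of the special fiber is irreducible or empty. Moreover, either (i) all $a_i=1$, or (ii) $\pi$ generates $\mathfrak m_L$.

A strictly semistable formal scheme has charts of type (i) Zariski locally. For a smooth one, take $r=0$ and $x_0=\pi$. A regular formal scheme whose reduced special fiber has simple normal crossings has charts of type (ii) Zariski locally; compare [AT, §3.2]. In both cases the small opens form a basis.

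The following description of units is standard. We include a proof.

**Lemma 4.2.** *Let $\mathfrak U$ be small and $A=A_0\otimes L$. Then $A_0=A^\circ$, and $A^\times$ is generated by $L^\times$, $A_0^\times$ and the $x_i$.*

*Proof.* In case (ii), $A_0$ is regular, and the divisor of a unit of $A$ is supported on the prime divisors $D_i$. Both claims follow.

In case (i), put $m_i=\prod_{l\neq i}x_l$. For $D_i\neq\emptyset$, the special fiber of $A_0\langle m_i^{-1}\rangle$ is integral. This ring therefore defines a valuation $v_i$ on $A$ with value group $v(L^\times)$, and $v_i(x_j)=\delta_{ij}v(\pi)$. Every nonzero element of $A$ has a scalar multiple in $A_0$ with nonzero reduction. Since the special fiber is reduced, it follows that $A_0=\{v_i\ge0\text{ for all }i\}=A^\circ$.

Let $g\in A^\times$. We claim that $v_i(g)-v_j(g)\in\mathbf Z\,v(\pi)$. By connectedness, we may assume that $D_i$ meets $D_j$. Extend scalars to a complete algebraically closed field, and take a closed point of $D_i\cap D_j$ on no other $D_l$. Étale maps preserve formal fibers [Be1, Lemma 4.4], so the formal fiber of this point is the product of an open polydisc and an annulus $\{0<v(y)<v(\pi)\}$. On the annulus,
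$$v(x_i)=v(y),\qquad v(x_j)=v(\pi)-v(y),\qquad v(g)=c+nv(y)$$
for some real $c$ and integer $n$ [BGR, 9.7.1].

Choose $b\in L^\times$ with $v(b)=v_i(g)$. For large $N$, both $(g/b)^{\pm1}m_i^N$ lie in $A_0$. Thus on the annulus $v(g)$ differs from $v_i(g)$ by at most $Nv(x_j)$. Letting $v(y)\to v(\pi)$ gives $v_i(g)=c+nv(\pi)$. Symmetrically, $v_j(g)=c$. This proves the claim.

We can now divide $g$ by a monomial in the $x_i$ and a scalar so that all $v_i(g)$ vanish. Then $g\in A_0^\times$. ∎

Let $\mathcal B$ be the full subcategory of rigid spaces over $K$ consisting of generic fibers of small formal schemes over $\mathcal O_L$, for $L/K$ finite. By Temkin's theorem [Te2, Theorem 3.4.1], every smooth affinoid has, after a finite extension of $K$, an étale covering by an affinoid with a strictly semistable model. Together with resolution, this shows that **$\mathcal B$ is a basis of the arc-topology.**

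### 4.2. Key calculation

Let $\mathfrak U$ be a formal scheme over $\mathcal O_C$ with a chart, and let $U$ be its generic fiber. We write $U_{\rm id}$ for the sheaf of §3.2 with $K=C$ and $\sigma=\mathrm{id}$. Let $Z=\mathfrak U(\mathbf C)$, and put
$$F=\{(z,\theta)\in Z\times(\mathbf S^1)^{r+1}\ :\ x_i(z)=|x_i(z)|\theta_i,\quad\theta^a=\arg u(z)\cdot\arg\pi\}.$$
There is a specialization map $\operatorname{sp}\colon U(C)\to F$, given by $y\mapsto(\bar y,(\arg x_i(y))_i)$. For $O\subseteq F$ open, the *tube* $]O[\ \subseteq U_{\rm id}$ is the subsheaf of maps with values in $\operatorname{sp}^{-1}(O)$. Open subsets of $Z$ have tubes as well.

**Proposition 4.3.** *The map $\operatorname{sp}$ is surjective, and $O\mapsto\,]O[$ induces an equivalence $\Pi(U_{\rm id})\to F$. This equivalence is natural for maps of rigid spaces accompanied by compatible continuous maps of the spaces $F$.*

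*Proof.* **Step 1: tubes preserve coverings.** Embed $\mathfrak U$ in a formal affine space. Then $F\subseteq\mathbf C^m$ and $\operatorname{sp}=\operatorname{st}\circ e$, where $e(y)=(y,(x_i(y)/|x_i(y)|)_i)$.

Let $O=\bigcup O_j$, and let $\gamma\colon P\to\,]O[$. By Lemma 2.3, $\operatorname{sp}\gamma(P)$ is compact. Cover it by the interiors of finitely many closed balls $B\subseteq\mathbf C^m$, each with $B\cap F$ contained in some $O_j$. Write $B(R)$ for the ball over $R$ with the same center and radius. The compacta $(e\gamma)^{-1}(B(R))$ cover $P$, and each maps into some $]O_j[$.

Tubes clearly preserve finite intersections, so they define a morphism of topoi.

**Step 2: tubes are étale local.** Let $g\colon\mathfrak V\to\mathfrak U$ be an étale map of affine formal schemes which is injective on an open set $\Omega\subseteq\mathfrak V(\mathbf C)$. We claim that $]\Omega[\ \to\ ]g(\Omega)[$ is an isomorphism.

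It is bijective on points by Hensel's lemma. Let $\gamma\colon P\to\,]g(\Omega)[$. The reduction of $\gamma(P)$ corresponds to a compact subset of $\Omega$. In an affine space containing $\mathfrak V(\mathbf C)$, choose a finite union $E$ of closed balls which is a neighborhood of this subset and satisfies $E\cap\mathfrak V(\mathbf C)\subseteq\Omega$. Then
$$\{(p,y)\in P\times\mathfrak V(\mathcal O_C):y\in E(R),\ g(y)=\gamma(p)\}$$
is a compactum mapping bijectively to $P$. So the lift of $\gamma$ is continuous and definable.

**Step 3: small tubes are contractible.** Fix $(z,\theta)\in F$. By Step 2, we may work étale locally at $z$, and so assume $u=1$. Renumber so that $x_0,\dots,x_s$ are the functions $x_i$ vanishing at $z$. The other angles $\theta_i$ are locally determined by the point of $Z$.

After extracting a root, we absorb the units $x_i$ for $i>s$, and the constant $\pi/|\pi|$, into $x_0$. This only rescales the coordinate $\theta_0$. Completing $x_0,\dots,x_s$ to a system of étale coordinates centered at $z$, and using Step 2 again, we reduce to
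$$\mathfrak U=\operatorname{Spf}\mathcal O_C\langle x_0,\dots,x_d\rangle/(x_0^{a_0}\cdots x_s^{a_s}-\pi),\qquad\pi\in R_{>0},\quad z=0.$$

The group $\{\theta^a=1\}$ is a finite union of translates of a torus. Let $\Theta$ be a small product of open arcs in it containing $\theta$, and let $\varepsilon>0$ be real. In polar coordinates, $(z,\theta)$ has a basis of neighborhoods
$$O=\Big\{\rho\in[0,\varepsilon)^{s+1}:\prod\rho_i=0\Big\}\times\Theta\times\{w\in\mathbf C^{d-s}:\|w\|<\varepsilon\}.$$
These are contractible. By Lemma 2.3, the tube $]O[$ is the filtered union of the compacta
$$\{\rho\in R^{s+1}:0<\rho_i\le\varepsilon',\ \rho^a=\pi\}\times\Theta'(R)\times\{w\in C^{d-s}:\|w\|\le\varepsilon'\},$$
where $0<\varepsilon'<\varepsilon$ is real and $\Theta'\subseteq\Theta$ is a product of closed arcs.

The last two factors are definably contractible. In the coordinates $c_i=(\rho_i/\varepsilon')^{a_i}$ for $1\le i\le s$, the first factor becomes
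$$\{0<c_i\le1,\ c_1\cdots c_s\ge\pi'\}$$
with $\pi'>0$ infinitesimal. This set is nonempty and convex. Hence $\Pi(]O[)$ is contractible.

Taking all $\rho_i$ equal, angles $\theta$, and $w=0$ gives a preimage of $(z,\theta)$. So $\operatorname{sp}$ is surjective.

**Step 4: conclusion.** Since $F$ has a basis of contractible opens, $\operatorname{Map}(O,T)\simeq\Gamma(O,T)$ for every open $O$ and every space $T$. By Step 1 there are pullback maps $\Gamma(O,T)\to\Gamma(]O[,T)$. By (2.1) and Yoneda, these come from maps $\Pi(]O[)\to O$, which have the stated naturality. They form a map of cosheaves on $F$ which is an equivalence on a basis. Now apply Lemma 2.1. ∎

### 4.3. The Kato–Nakayama space of an affinoid

For an affinoid $U=\operatorname{Sp}A$ over $K$, let $U_{\log}$ be the set of pairs $(z,\phi)$ such that:

- $z\colon A^\circ\to\mathbf C$ is a ring homomorphism extending $\mathcal O_K\to k\to\mathbf C$;
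- $\phi\colon A^\times\to\mathbf S^1$ is a group homomorphism;
- $z(f)=|z(f)|\phi(f)$ for all $f\in A^\circ\cap A^\times$.

Give it the topology of pointwise convergence. This defines a functor from affinoids to topological spaces over $T_K$. For an embedding $\sigma$ with phase $\alpha$, the formula $y\mapsto(\operatorname{st}\circ y,\arg\circ\, y)$ defines a natural map from $U(C)$ to the set-theoretic fiber $U_{\log,\alpha}$.

**Proposition 4.4.** *For $U\in\mathcal B$, there are equivalences, natural in $U$,*
$$\Pi(U_\sigma)\xrightarrow{\ \sim\ }U_{\log,\alpha}\xrightarrow{\ \sim\ }\operatorname{hofib}_\alpha(U_{\log}\to T_K).$$

*Proof.* Choose a small model $\mathfrak U=\operatorname{Spf}A^\circ$ over $\mathcal O_L$. Let $Z$ be the space of complex points of its special fiber lying over $\iota$. Let $M$ be the space of triples $(z,\beta,\theta)\in Z\times T_L\times(\mathbf S^1)^{r+1}$ for which $z$ and $\beta$ induce the same embedding of the residue field of $L$, and
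$$x_i(z)=|x_i(z)|\theta_i,\qquad\theta^a=\arg u(z)\cdot\beta(\pi).\tag{4.1}$$
Restricting $\phi$ to $L^\times$ and to the $x_i$ gives a continuous map $U_{\log}\to M$. By Lemma 4.2, each $\phi(g)$ is a continuous function of the triple. So this map is a topological embedding.

Each $\beta$ is the phase of some $\tau\colon L\to C$. The fiber $M_\beta$ is the space $F$ attached to $\mathfrak U\widehat\otimes_\tau\mathcal O_C$. Its specialization map is surjective and factors through $U_{\log}$. Hence $U_{\log}=M$.

The sheaf $U_\sigma$ decomposes according to the extensions $\tau$ of $\sigma$ to $L$. The space $U_{\log,\alpha}$ decomposes according to the points $\beta$ over $\alpha$. These index sets agree by Lemma 3.1, so Proposition 4.3 gives the first equivalence.

For the second, make the coordinate changes of Step 3 on $Z$, without normalizing $\pi$. We find a basis of opens $\Omega\subseteq Z$ for which $M|_\Omega$ is the product of a fixed space with $\{(\theta,\beta):\theta^a=\beta(\pi)\}$. Here $\beta$ runs over the part of $T_L$ with a fixed residue embedding. This last space is a fiber bundle over that part of $T_L$, so $M|_\Omega\to T_K$ is a Serre fibration. The fiber and the homotopy fiber of $M|_\Omega\to T_K$ are both cosheaves in $\Omega$, and they agree on a basis. Lemma 2.1 finishes the proof. ∎

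### 4.4. Construction of the functor (II): Monodromy

For any rigid space $X$ over $K$, define
$$\Psi(X)=\operatorname*{colim}_{U\in\mathcal B/X}U_{\log}\quad\in\mathbf{Spaces}_{/T_K}.$$
This depends only on $\iota$, and $\Psi(U)=U_{\log}$ for $U\in\mathcal B$.

*Proof of Theorem 1.1, except (5).* Homotopy fibers commute with colimits of spaces over $T_K$. By Proposition 4.4, Corollary 3.4 and Lemma 2.1,
$$\Psi(X)_\alpha\simeq\operatorname*{colim}_{U\in\mathcal B/X}\Pi(U_\sigma)\simeq\Pi(X_\sigma).$$
Every $\alpha$ comes from some $\sigma$, and equivalences over $T_K$ can be checked on homotopy fibers. Thus (4) holds, (2) follows from Corollary 3.4, and (1) follows from Proposition 3.5.

Let $\mathfrak X$ be as in (3). For small opens $\mathfrak U'\subseteq\mathfrak U$, formula (4.1) identifies $U'_{\log}$ with the part of $U_{\log}$ over $\mathfrak U'$. These spaces glue to $\mathfrak X_{0,\log}$. For discrete $v$, (4.1) is the usual description of the Kato–Nakayama space by a chart; in general we take the glued space as the definition. Both sides of (3) are Zariski cosheaves on $\mathfrak X$ and agree on small opens. This proves (3).

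Finally, let $v$ be discrete. By resolution, the generic fibers of small formal schemes of type (ii) over $\mathcal O_K$ form a basis $\mathcal B_0$ of the admissible topology on smooth rigid spaces. By Lemma 4.2, $\operatorname{Sp}A\mapsto\operatorname{Spf}A^\circ$ is a functor from $\mathcal B_0$ to good formal models. So $\Psi_{\rm rig}(U)=U_{\log}=\Psi(U)$, naturally on $\mathcal B_0$. Both functors are admissible cosheaves, so they agree on all smooth spaces.

Smooth spaces form a basis of the topology generated by admissible coverings and proper surjections. This gives the uniqueness in (6).

On schemes, both $S\mapsto\Psi(S^{\rm an})$ and the functor of [AT, Theorem 1.1] are cosheaves for the $h$-topology. By [AT, Theorem 1.2(5)] they agree on the basis of smooth schemes, hence everywhere. ∎

## 5. Comparison with the étale homotopy type

Since $X_\sigma=(X\widehat\otimes_\sigma C)_{\rm id}$, we may assume $K=C$. Write $\Pi(X)$ for $\Pi(X_{\rm id})$. Let $T$ be a $\pi$-finite space, that is, a truncated space whose homotopy sets are all finite. By Corollary 3.4, $U\mapsto\operatorname{Map}(\Pi(U),T)$ is an étale sheaf. It therefore receives a map $c_T$ from the constant sheaf $T$. Theorem 1.1(5) is the following statement.

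**Proposition 5.1.** *The induced map $\Gamma(X_{\text{ét}},T)\to\operatorname{Map}(\Pi(X),T)$ is an equivalence for all $\pi$-finite $T$.*

*Proof.* **Step 1: for smooth $U$, every map $\Pi(U)\to T$ is étale locally homotopic to a constant.** By Temkin's theorem, we may assume that $U$ has a connected affine model $\mathfrak U$ with a chart $x_0\cdots x_r=\pi$. Then $\Pi(U)\simeq F$, and $p\colon F\to Z$ is proper with real tori as fibers. In particular, $F$ is connected.

Climbing the Whitehead tower of $T$, it suffices to kill, étale locally, a class $\xi\in H^q(F,G)$. Here $q\ge1$, and $G$ is a finite group, abelian if $q>1$.

Let $m=|G|$. Pull back $\mathfrak U$ along the map $x_i=y_i^m$ from $\{y_0\cdots y_r=\pi^{1/m}\}$. This gives a formal scheme $\mathfrak U'$ with a chart of the same kind, whose generic fiber is a finite étale covering of $U$. On the toric fibers, $F'\to F$ is multiplication by $m$, up to translation.

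If $q=1$, the pullback of $\xi$ is trivial on the fibers of $F'\to Z'$. It therefore comes from $Z'$, by properness. If $q>1$, the map induced on the sheaves $R^jp_*G$ vanishes for $j>0$. Each such pullback then moves $\xi$ one step deeper in the Leray filtration. After $q$ repetitions, $\xi$ comes from $H^q(Z',G)$.

In either case, Artin's comparison theorem shows that the class on $Z'$ vanishes on an étale covering of the special fiber. This covering lifts to the formal scheme, and its generic fiber kills $\xi$.

**Step 2: smooth $X$.** By Step 1, $c_T$ is locally surjective on connected components, for every $\pi$-finite $T$. Sections of the constant sheaf are locally given by points of $T$. On paths between two such points, $c_T$ induces $c_{T'}$, where $T'$ is the corresponding path space. Induction on the truncation level reduces us to empty or contractible $T$. These cases hold because $\Pi(U)$ is nonempty whenever $U$ is.

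**Step 3: general $X$.** Both sides are sheaves and ignore nilpotents. So let $X=\operatorname{Sp}A$ be reduced, and argue by induction on its dimension.

For a proper $A$-scheme $Y$, the finite étale coverings of $Y$ and $Y^{\rm an}$ agree by relative GAGA. The cohomology of finite local systems agrees by [Ha, Theorem 1.7] together with [Hu, Theorem 3.7.2]. By Postnikov induction,
$$\Gamma(Y_{\text{ét}},T)\simeq\Gamma(Y^{\rm an}_{\text{ét}},T).$$

Take a resolution $Y\to\operatorname{Spec}A$, with nowhere dense center $S$ and exceptional locus $E$. On schemes, $\Gamma((-)_{\text{ét}},T)$ is an arc-sheaf [HHW, Theorem 3.17], so it takes this square to a pullback. The same is therefore true for the analytified square. By Corollary 3.4, it is also true for $\operatorname{Map}(\Pi(-),T)$. The proposition holds for $Y^{\rm an}$ by Step 2, and for $S^{\rm an}$ and $E^{\rm an}$ by induction. Hence it holds for $X$. ∎

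## 6. The homeomorphism type

### 6.1. Simple blowups

Let $v$ be discrete. An *admissible simple blowup* of a good formal model $(\mathfrak Y,\mathfrak D)$ is the blowup of a regular center which lies in the special fiber and has normal crossings with $\mathfrak D$.

By weak factorization ([AbT, Theorem 6.4.5]; see [AT, §5.5]), two good formal models of the same pair are connected by a zigzag of such blowups. The equivalence of [AT] is the composite of the induced maps and their inverses. Theorem 1.2 thus follows from the next result.

**Proposition 6.1.** *Let $p\colon M'\to M$ be the map of Kato–Nakayama spaces of special fibers induced by an admissible simple blowup. Then $p$ is homotopic over $\mathbf S^1$ to a homeomorphism.*

*Proof.* **Step 1: local form.** We refine the calculation of fibers in [AT, §5.4]. Near a complex point of the center, choose étale coordinates in which the uniformizer is $\prod_{i\in V}x_i^{a_i}$ with $a_i\ge1$, the divisor is $\prod_{i\in J}x_i=0$, and the center is $\{x_i=0:i\in B\}$. Here $V\subseteq J$ and $B\cap V\neq\emptyset$.

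Use polar coordinates $x_i=\rho_i\theta_i$ for $i\in J$. The Kato–Nakayama space of the coordinate affine space is $Q\times N$, where
$$Q=[0,\infty)^{B\cap J}\times\mathbf C^{B\setminus J},$$
and $N$ carries all remaining coordinates, including the angles $\theta_i$. The map to $\mathbf S^1$ factors through $N$. Locally,
$$M=(\partial Q\times N)\cup(Q\times\partial N),$$
where $\partial Q=\{\prod_{i\in B\cap V}\rho_i=0\}$ and $\partial N=\{\prod_{i\in V\setminus B}\rho_i=0\}$. The preimage $\Sigma\subseteq M$ of the center is $\{0\}\times N$.

In this proof, $\|\cdot\|$ is the Euclidean norm on $Q$. Put $\widetilde Q=[0,\infty)\times\{q\in Q:\|q\|=1\}$, and let $b\colon\widetilde Q\to Q$ be $b(s,q)=sq$. We claim that $p$ is the restriction of $b\times\mathrm{id}_N$ over $M$.

Indeed, consider the chart of the blowup where $x_j$, $j\in B$, generates the ideal. Its Kato–Nakayama coordinates are $|x_j|$, $\arg x_j$, the ratios $x_i/x_j$ for $i\in B\setminus\{j\}$ (in polar form if $i\in J$), and the coordinates with index outside $B$. Multiplying the ratios by $\arg x_j$ gives the standard coordinates on the part of $\widetilde Q\times N$ where $q_j\ne0$.

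**Step 2: deforming $b$ to homeomorphisms.** Let $e\in Q$ have coordinates $1$ on $B\cap V$ and $0$ elsewhere. Every point of $Q$ is uniquely of the form $w+ce$ with $w\in\partial Q$ and $c\ge0$. Its norm is strictly increasing in $c$, since $\langle w,e\rangle\geq0$.

For $\lambda\ge0$, let $c_\lambda(w)$ be the least $c\geq0$ with $\|w+ce\|\ge\lambda$. This is continuous in $(\lambda,w)$. Define $h_\lambda$ as the composite
$$\widetilde Q\longrightarrow\{q\in Q:\|q\|\ge\lambda\}\longrightarrow Q$$
of the two maps
$$(s,q)\mapsto\max(s,\lambda+s/2)\,q,\qquad w+ce\mapsto w+\min\big(c,\,2c-2c_\lambda(w)\big)e.$$
The family $h_\lambda$ is jointly continuous and has the following properties.

- We have $h_0=b$. For $\lambda>0$, both maps in the composite are homeomorphisms.
- The map $h_\lambda$ agrees with $b$ for $s\ge2\lambda$, and sends $\{s\le2\lambda\}$ into the ball of radius $2\lambda$.
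- We have $h_\lambda^{-1}(\partial Q)=b^{-1}(\partial Q)$. Indeed, $c=c_\lambda(w)$ holds exactly when $c=0$ or $\|w+ce\|=\lambda$.

Let $\Omega=M\cap(\{\|q\|<\varepsilon\}\times N_0)$ be a product neighborhood, with $N_0\subseteq N$ open. For a continuous function $\lambda\colon N_0\to[0,\varepsilon/3]$, set
$$H_\lambda\colon p^{-1}(\Omega)\to\Omega,\qquad H_\lambda(\tilde q,n)=(h_{\lambda(n)}(\tilde q),n).$$
This is a proper surjection over $\mathbf S^1$, hence a quotient map. It collapses the fibers $p^{-1}(0,n)$ with $\lambda(n)=0$, and makes no other identifications.

**Step 3: collapsing the fibers in one chart.** For a closed set $A\subseteq\Sigma$, let $M_A$ be the quotient of $M'$ which collapses each fiber of $p$ over $A$ to a point. Thus $M_\emptyset=M'$ and $M_\Sigma=M$.

Suppose $A'=A\cup E$, where $E$ is a compact subset of $N_0=\Sigma\cap\Omega$. We claim that the quotient map $M_A\to M_{A'}$ is homotopic over $\mathbf S^1$ to a homeomorphism, by a homotopy supported over a compact subset of $\Omega$.

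Choose $\lambda$ with zero set $A\cap N_0$. Choose a continuous $\chi\colon N_0\to[0,1]$ with zero set $E$, equal to $1$ outside a compact set. Put $\lambda'=\chi\lambda$. By Step 2, we get homeomorphisms
$$\overline H_\lambda\colon M_A|_\Omega\to\Omega,\qquad\overline H_{\lambda'}\colon M_{A'}|_\Omega\to\Omega.$$
For $\eta\in[0,1]$, the function $\lambda_\eta=(1-\eta)\lambda'+\eta\lambda$ vanishes on $A\cap N_0$. Hence $\overline H_{\lambda'}^{-1}\circ H_{\lambda_\eta}$ descends to a homotopy of maps $M_A|_\Omega\to M_{A'}|_\Omega$.

At $\eta=0$ this is the quotient map, and at $\eta=1$ it is a homeomorphism. It equals the quotient map wherever $\chi=1$ or $s\ge2\varepsilon/3$. It therefore extends to all of $M_A$, proving the claim.

**Step 4: collapsing all fibers.** Choose a proper continuous function $\varphi\colon M\to[0,\infty)$. For each integer $j\geq0$, the set $\Sigma\cap\varphi^{-1}[j,j+1]$ is a finite union of compact sets $E$ as in Step 3, with $\Omega\subseteq\varphi^{-1}(j-\frac13,j+\frac43)$.

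For even $j$, these open bands are disjoint and locally finite. We can thus apply Step 3 finitely many times in each of them simultaneously. We then do the same for odd $j$. The composite is a homeomorphism $M_\emptyset\to M_\Sigma$ which is homotopic to $p$ over $\mathbf S^1$. ∎

### 6.2. Singular spaces and an open question

**Proposition 6.2.** *Let $X$ be proper over $K$, with $v$ arbitrary, and fix an embedding $\sigma$ with phase $\alpha$. Then $X_\sigma$ is represented by a compactum. Its triangulations determine a compact polyhedron, unique up to piecewise linear homeomorphism, with homotopy type $\Psi(X)_\alpha$.*

*Proof.* By properness, there are finite affinoid coverings $\{V_i\}$ and $\{V_i'\}$ of $X$ such that $V_i\subseteq V_i'$, and $V'_i$ has affinoid generators of positive valuation on $V_i$. In these coordinates, the compactum $Q_i=\{y\in V_i'(C):\|y\|\le1\}$ contains $V_i(C)$. So $Q=\bigsqcup Q_i\to X_\sigma$ is an epimorphism.

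Since $X$ is separated, $Q\times_{X_\sigma}Q$ is a closed definable equivalence relation on $Q$. Its quotient exists as a compactum [vdD, Ch. 10, §2], and this compactum represents $X_\sigma$. Uniqueness follows from Shiota's theorem that definably homeomorphic compact polyhedra are piecewise linearly homeomorphic [Sh]. ∎

For $\mathbf C(\!(t)\!)$ and for the Novikov field there is a standard embedding into $C$. Every proper rigid space over these fields therefore has a preferred polyhedron. We have not settled the following.

**Question 6.3.** Is this polyhedron independent of $\sigma$? If $X$ has a semistable model, is it homeomorphic, and not only homotopy equivalent, to a fiber of the Kato–Nakayama space?
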